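\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\der}{\partial^{+}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lem}[Teo]{Lemma}
\newtheorem{Pro}[Teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Rem}[Teo]{Remark}
\newtheorem{Exa}[Teo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Porosity and subgroups of differentiability]{Porosity and subgroups of differentiability for maps on stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
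Consider an arbitrary map from a subset of a stratified group into a Banach homogeneous group with $\nu$ layers. We prove that, outside a $\sigma$-porous set, its directions of differentiability form a homogeneous subgroup on which the derivative is a homomorphism. For every $\nu$ we determine exactly which subgroups and which kernels can occur on a set that is not $\sigma$-porous. For Banach space targets these subgroups are precisely the normal ones. As an application, we show that the decomposability bundle of a measure on a stratified group need not be the largest bundle along which Lipschitz functions are differentiable. For doubling measures the largest bundle is its normal closure.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Stratified groups, also called Carnot groups, carry translations and dilations, and hence a notion of derivative. Pansu \cite{Pan} proved that Lipschitz maps between such groups are differentiable almost everywhere. Magnani and Rajala \cite{MR} extended his theorem to Banach homogeneous targets whose first layer has the Radon--Nikodym property. There are also versions for infinite dimensional domains \cite{LLM} and for singular measures \cite{DMMPR}.

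A basic step in these results is to understand how derivatives in different directions are related, and here the natural exceptional sets are the $\sigma$-porous ones. For a Lipschitz map on a separable Banach space, Preiss and Zaj\'\i\v{c}ek \cite{PZ} showed that the directions of differentiability form a closed linear subspace outside a $\sigma$-directionally porous set. Zaj\'\i\v{c}ek \cite{Zaj14} later removed the Lipschitz assumption, using Hadamard derivatives. Pinamonti and Speight \cite{PS} treated horizontal derivatives of real valued Lipschitz functions on stratified groups.

Let $\G=V_1\oplus\dots\oplus V_s$ be a stratified group and $\M=H_1\oplus\dots\oplus H_\nu$ a Banach homogeneous group. For $f\colon A\subset\G\to\M$ we write $\der f(x,\zeta)$ for the one-sided derivative in direction $\zeta\in\G$ (Definition~\ref{def:der}), and we set
\[
D(f,x)=\{\zeta:\der f(x,\zeta)\text{ exists}\},\qquad K(f,x)=\{\zeta:\der f(x,\zeta)=0\}.
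\]
Magnani, Pinamonti and Speight proved the following \cite[Theorem 1.2]{MPS}.

\begin{Teo}\label{thm:MPS}
If $A$ is measurable and $f$ is Lipschitz, then at all density points $x\in A$ outside a $\sigma$-porous set, $D(f,x)$ is closed under products and dilations, and $\der f(x,\cdot)$ respects both operations.
\end{Teo}

We ask for all the constraints on $D(f,x)$ and $K(f,x)$ which hold outside a $\sigma$-porous set. Some of them turn out to have no commutative counterpart: differentiability in some directions forces differentiability in directions \emph{outside} the subgroup they generate. Given a homogeneous subgroup $D$, let $N(D)$ be the smallest normal homogeneous subgroup of $\G$ containing it. Let $V_{>\nu}=\bigoplus_{j>\nu}V_j$.

\begin{Def}
A pair $(K,D)$ of homogeneous subgroups of $\G$ is \emph{$\nu$-admissible} if $K$ is normal in $\G$ and
\[
N(D)\cap V_{>\nu}\subset K\subset D.
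\]
\end{Def}

If $\nu=1$ this forces $D=N(D)$, because $D$ and $N(D)$ have the same first layer. If $\nu\ge s$ it puts no restriction on $D$. Our first result makes no assumption on the set or on the map.

\begin{Teo}\label{thm:main}
Let $A\subset\G$ be any set and $f\colon A\to\M$ any map, where $\M$ has $\nu$ layers. There is a $\sigma$-porous set $P\subset\G$ such that for every $x\in A\setminus P$:
\begin{enumerate}
\item $D(f,x)$ is a homogeneous subgroup and $\der f(x,\cdot)$ is a homogeneous homomorphism on it;
\item the pair $(K(f,x),D(f,x))$ is $\nu$-admissible.
\end{enumerate}
In particular, if $\M$ is a Banach space then $D(f,x)$ is a normal subgroup of $\G$.
\end{Teo}

For instance, let $\M$ be any Banach space and $x\in A\setminus P$. If $\dim V_1=2$, a one-sided derivative in a single horizontal direction gives derivatives along a subgroup of codimension one, whatever the dimension of $\G$. From the same information Theorem~\ref{thm:MPS} gives a half-line. If $\G$ is a Heisenberg group, differentiability in any one nonzero direction forces the derivative along the center to exist and vanish.

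Our second result shows that there are no further constraints, even for globally defined Lipschitz maps with finite dimensional targets.

\begin{Teo}\label{thm:converse}
For every $\nu$-admissible pair $(K,D)$ there are a stratified group $\M$ of step at most $\nu$ and a Lipschitz map $f\colon\G\to\M$ such that the set
\[
\{x\in\G: K(f,x)=K,\ D(f,x)=D\}
\]
is not $\sigma$-porous. Moreover, let $D$ be a normal homogeneous subgroup and $\ell$ a homogeneous homomorphism from $D$ to a nonzero Banach space. Then some Lipschitz map $f$ from $\G$ to that space satisfies $D(f,x)=D$ and $\der f(x,\cdot)=\ell$ on a set which is not $\sigma$-porous.
\end{Teo}

Normality also matters for differentiability with respect to a Radon measure $\mu$. In Euclidean space, Alberti and Marchese \cite{AM} showed that the decomposability bundle of $\mu$ is the largest bundle along which all Lipschitz functions are differentiable $\mu$-almost everywhere. De Philippis, Marchese, Merlo, Pinamonti and Rindler \cite{DMMPR} defined the decomposability bundle $V(\mu,x)$ in stratified groups and proved differentiability along it. In the remark following their Theorem 6.5 they leave open whether it is the largest such bundle. The answer is negative, already for a doubling measure on the first Heisenberg group (Example~\ref{ex}). The next theorem provides a replacement.

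\begin{Teo}\label{thm:measure}
Let $\mu$ be a Radon measure on $\G$ and set $N(\mu,x)=N(V(\mu,x))$.
\begin{enumerate}
\item Suppose porous sets are $\mu$-null, as is the case if $\mu$ is doubling. Then every Lipschitz $f\colon\G\to\R$ is differentiable along $N(\mu,x)$ at $\mu$-almost every $x$.
\item For every $\mu$ there is a Lipschitz $f\colon\G\to\R$ with $D(f,x)\subset N(\mu,x)$ for $\mu$-almost every $x$.
\end{enumerate}
\end{Teo}

The hypothesis in (1) cannot be dropped (Remark~\ref{rem:line}). For measures which charge porous sets we only place the directions of differentiability between $V(\mu,x)$ and $N(\mu,x)$.

Part (1) of Theorem~\ref{thm:main} follows the linear theory of \cite{PZ,Zaj14}, in a form close to the regular points of Lindenstrauss and Preiss \cite{LP}. Part (2) comes from a rigidity property of blow-ups (Proposition~\ref{pro:rigid}). Its proof uses conjugation to produce new invariant directions, a device used for sets of finite perimeter by Ambrosio, Kleiner and Le Donne \cite{AKL}. The targets in Theorem~\ref{thm:converse} are built from the jet groups of Nicolussi Golo and Warhurst \cite{NW}. Theorem~\ref{thm:measure}(2) adapts the perturbation method of \cite{AM,Bate} to quotients of $\G$.

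The paper is organized as follows. Section~\ref{prelim} fixes notation. Theorems~\ref{thm:main}, \ref{thm:converse} and \ref{thm:measure} are proved in Sections~\ref{sec:main}, \ref{sec:converse} and \ref{sec:measure}. Three technical lemmas are proved in Section~\ref{appendix}.

\section{Preliminaries}\label{prelim}

\subsection{Banach homogeneous groups and stratified groups}

\begin{Def}
A \emph{Banach homogeneous group with $\nu$ layers} is a Banach Lie algebra $\M=H_1\oplus\dots\oplus H_\nu$ with the Baker--Campbell--Hausdorff product. Here the $H_i$ are closed, possibly trivial, subspaces with $[H_i,H_j]\subset H_{i+j}$, and $H_j=\{0\}$ for $j>\nu$. It is a \emph{stratified group} if it is finite dimensional and its first layer generates it.
\end{Def}

Banach spaces are the case $\nu=1$. We write $|\cdot|$ for the Banach norm, $\pi_i$ for the projection to the $i$-th layer and $\delta_r=\sum_i r^i\pi_i$ for the dilations. For suitable $\sigma_i>0$ with $\sigma_1=1$, the formulas
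\[
\|a\|=\max_i\sigma_i|\pi_i a|^{1/i},\qquad \rho(a,b)=\|a^{-1}b\|
\]
define a left invariant distance which $\delta_r$ scales by $r$, see \cite{MR}. The product is polynomial, hence Lipschitz for $|\cdot|$ on bounded sets. The distances given by $\rho$ and $|\cdot|$ have the same bounded sets and are uniformly equivalent on them. Thus $\rho$ is complete and the group operations are uniformly continuous on bounded sets. The map $\pi_1\colon\M\to H_1$ is a Lipschitz homomorphism.

On $\G$ we fix a scalar product in $V_1$ and use the Carnot--Carath\'eodory distance $d$, which is geodesic and equivalent to every homogeneous distance. We put $d(x)=d(x,0)$, denote open balls by $B(x,r)$ and the horizontal gradient by $\nabla_H$. An element $W\in\G$ is also regarded as a left invariant vector field, and we write $\exp(tW)$ for $tW$ viewed as a group element. We mollify functions by $p\mapsto\int\psi(q)u(qp)\,dq$. This preserves Lipschitz constants and invariance under right translations.

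A \emph{homogeneous subgroup} of $\G$ is a closed subgroup invariant under dilations or, equivalently, a graded subalgebra. It is normal if and only if it is an ideal. So $N(D)$ is the ideal generated by $D$, and $N(D)\cap V_1=D\cap V_1$. If $N$ is a normal homogeneous subgroup, then $\G/N$ is stratified. With the quotient norm on its first layer, the projection maps balls onto balls of the same radius.

A \emph{homogeneous homomorphism}, or \emph{h-homomorphism}, from a homogeneous subgroup $D$ to $\M$ is a continuous homomorphism commuting with dilations. Every continuous homomorphism $D\to\M$ is linear, since $x^n=nx$ and $x+y=\lim_n((x/n)(y/n))^n$ in both groups. Hence an h-homomorphism maps $D\cap V_j$ into $H_j$ and vanishes on $D\cap V_{>\nu}$.

\subsection{Directional derivatives}

We use the definition from \cite{MPS}.

\begin{Def}\label{def:der}
Let $f\colon A\to\M$, $x\in A$ and $\zeta\in\G\setminus\{0\}$. A family $(\zeta^t)_{t>0}$ \emph{approximates $\zeta$ in $A$ at $x$} if $x\zeta^t\in A$ and $d(\zeta^t,\delta_t\zeta)=o(t)$ as $t\downarrow0$. We write $\der f(x,\zeta)=w$ if such families exist and each of them satisfies
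\[
\lim_{t\downarrow0}\delta_{1/t}\big(f(x)^{-1}f(x\zeta^t)\big)=w.
\]
By convention $\der f(x,0)=0$.
\end{Def}

For a Lipschitz map it suffices to test one family, and if $A=\G$ one may take $\zeta^t=\delta_t\zeta$. A Lipschitz map $f$ on $\G$ is \emph{differentiable at $x$ along} a homogeneous subgroup $D$ if $D\subset D(f,x)$ and $\der f(x,\cdot)$ is an h-homomorphism on $D$. By equicontinuity the limit above is then uniform on bounded subsets of $D$, so this agrees with the notion in \cite{DMMPR}.

\subsection{Porous sets}

\begin{Def}
A set $E\subset\G$ is \emph{porous} if there is $\Lambda\in(0,1)$ such that every $x\in E$ is a limit of points $y_i\ne x$ with $B(y_i,\Lambda d(x,y_i))\cap E=\emptyset$. Countable unions of porous sets are \emph{$\sigma$-porous}. We call $E$ \emph{thick} at $x\in E$ if $\dist(y,E)=o(d(x,y))$ as $y\to x$.
\end{Def}

For any set $E$, the points $x\in E$ with $\limsup_{y\to x}\dist(y,E)/d(x,y)>1/m$ form a porous set. Hence \emph{the points of $E$ at which $E$ is not thick form a $\sigma$-porous set}. Doubling measures vanish on porous sets, by the Lebesgue density theorem \cite[Theorem 1.8]{Hei} applied to their closures.

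\section{Directional derivatives give admissible pairs outside a $\sigma$-porous set}\label{sec:main}

The following lemma reduces Theorem~\ref{thm:main} to Lipschitz maps. We prove it in Section~\ref{app:reduction}.

\begin{Lem}\label{lem:reduction}
For any $f\colon A\to\M$ there are a $\sigma$-porous set $P_0$ and countably many sets $S\subset A$, on each of which $f$ is Lipschitz, with the following property. If $x\in A\setminus P_0$ and $D(f,x)\ne\{0\}$, then $x$ lies in one of the sets $S$ for which $D(f|_S,x)=D(f,x)$ and $\der(f|_S)(x,\cdot)=\der f(x,\cdot)$.
\end{Lem}

Suppose now that $f\colon A\to\M$ is $L$-Lipschitz and $A\neq\emptyset$. Extend $f$ continuously to $\overline A$, and for $y\in\G$ let $F(y)$ be its value at a point of $\overline A$ nearest to $y$. Put
\[
F_{x,t}(p)=\delta_{1/t}\big(F(x)^{-1}F(x\delta_tp)\big).
\]
We have $\rho(F(y),F(y'))\le L(d(y,y')+\dist(y,A)+\dist(y',A))$. So $\|F_{x,t}(p)\|\le 2Ld(p)$ for $x\in A$. If $A$ is thick at $x$, then also
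\begin{equation}\label{eq:asylip}
\limsup_{t\downarrow0}\rho\big(F_{x,t}(p_t),F_{x,t}(q_t)\big)\le L\,d(p,q)\qquad\text{whenever }p_t\to p,\ q_t\to q.
\end{equation}
At such a point every direction can be approximated in $A$, and $\der f(x,\zeta)=\lim_{t\downarrow0}F_{x,t}(\zeta)$ as soon as either side exists.

\begin{Lem}\label{lem:regular}
There is a $\sigma$-porous set $P$ such that at every $x\in A\setminus P$ the set $A$ is thick and
\begin{equation}\label{eq:regular}
\lim_{t\downarrow0}F_{x,t}(p)^{-1}F_{x,t}(p\zeta)=\der f(x,\zeta)\qquad\text{for all }p\in\G,\ \zeta\in D(f,x).
\end{equation}
\end{Lem}

\begin{proof}
The set $\{\delta_r(f(a)^{-1}f(b)):a,b\in A,\ r>0\}$ is separable, and its closure contains all directional derivatives of $f$. Let $w$ range over a countable dense subset of it, $\eta$ over a countable dense subset of $\G$, and $m,j$ over $\N$. Define
\[
E(\eta,w,m,j)=\{y\in A:\rho(F_{y,t}(\eta),w)\le 1/m\text{ for }0<t<1/j\}.
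\]
Let $P$ consist of the points of $A$ where $A$ is not thick, together with the points of each of these sets where that set is not thick. Then $P$ is $\sigma$-porous.

Fix $x\in A\setminus P$, $p\in\G$, $\zeta\in D(f,x)$ and $m\in\N$, and let $z=\der f(x,\zeta)$. Choose $\eta,w$ with $Ld(\eta,\zeta)+\rho(w,z)<1/m$. By \eqref{eq:asylip}, $x\in E=E(\eta,w,m,j)$ for some $j$. As $E$ is thick at $x$, there are $p_t\to p$ with $y_t=x\delta_tp_t\in E$. Since $F_{x,t}(p_t)^{-1}F_{x,t}(p_t\eta)=F_{y_t,t}(\eta)$, for $t<1/j$ we get
\[
\rho\big(F_{x,t}(p_t)^{-1}F_{x,t}(p\zeta),z\big)\le\rho\big(F_{x,t}(p\zeta),F_{x,t}(p_t\eta)\big)+1/m+\rho(w,z).
\]
By \eqref{eq:asylip} the upper limit of the right side is at most $2/m$. Also $\rho(F_{x,t}(p_t),F_{x,t}(p))\to0$, so by uniform continuity of the group operations we may replace $p_t$ by $p$ on the left without changing the upper limit. As $m$ was arbitrary, \eqref{eq:regular} follows.
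\end{proof}

We next study Lipschitz maps on $\G$ for which \eqref{eq:regular} holds without the limit.

\begin{Lem}\label{lem:liouville}
Let $D$ be a homogeneous subgroup and let $u\colon\G\to\R$ be Lipschitz, with $u(ph)=u(p)$ for all $p\in\G$ and $h\in D$. Then the same holds for all $h\in N(D)$.
\end{Lem}

\begin{proof}
After mollifying we may assume that $u$ is smooth. The set $I=\{W\in\G:Wu\equiv0\}$ is a linear subspace containing $D$, and it suffices to show that it is an ideal. Let $W\in I$, $X\in V_1$ and $Y_t=e^{t\ad W}X$. For all $p\in\G$ and $r,t\in\R$,
\begin{align*}
u(p\exp(rY_t))-u(p)&=u\big(p\exp(tW)\exp(rX)\exp(-tW)\big)-u(p)\\
&=u\big(p\exp(tW)\exp(rX)\big)-u\big(p\exp(tW)\big).
\end{align*}
Hence $|Y_tu(p)|\le\operatorname{Lip}(u)|X|$ for all $t$. By nilpotency $t\mapsto Y_tu(p)$ is a polynomial, so it is constant. Its linear coefficient is $[W,X]u(p)$. Thus $[I,V_1]\subset I$, and $I$ is an ideal because $V_1$ generates $\G$.
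\end{proof}

We also need the standard uniqueness of horizontal lifts, for which no Radon--Nikodym property is required.

\begin{Lem}\label{lem:lift}
If $\alpha,\beta\colon[0,1]\to(\M,\rho)$ are Lipschitz, $\alpha(0)=\beta(0)$ and $\pi_1\alpha=\pi_1\beta$, then $\alpha=\beta$.
\end{Lem}

\begin{proof}
Let $a=\alpha(t)^{-1}\alpha(t+h)$ and $b=\beta(t)^{-1}\beta(t+h)$. Then $\pi_1a=\pi_1b$ and $|\pi_ia|+|\pi_ib|\le C|h|^i$, so $|a-b|\le Ch^2$. The curve $\gamma=\alpha\beta^{-1}$ satisfies
\[
\gamma(t+h)=\alpha(t)\,a\,b^{-1}\beta(t)^{-1},\qquad \gamma(t)=\alpha(t)\,b\,b^{-1}\beta(t)^{-1}.
\]
Therefore $|\gamma(t+h)-\gamma(t)|\le C'h^2$, and $\gamma$ is constant.
\end{proof}

\begin{Pro}\label{pro:rigid}
Let $\ell\colon D\to\M$ be an h-homomorphism with kernel $K$. Let $g\colon\G\to\M$ be Lipschitz, with $g(0)=0$ and $g(ph)=g(p)\ell(h)$ for all $p\in\G$ and $h\in D$. Then $g$ restricts to an h-homomorphism on $N(D)$, and it vanishes on $N(K)$ and on $N(D)\cap V_{>\nu}$.
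\end{Pro}

\begin{proof}
Lemma~\ref{lem:liouville}, applied to $u=\|g\|$ and the subgroup $K$, shows that $g=0$ on $N(K)$.

Write $N=N(D)$. Choose a linear map $\lambda\colon V_1\to H_1$ with $\pi_1\ell=\lambda\pi_1$ on $D$. The Lipschitz map $u=\pi_1g-\lambda\pi_1\colon\G\to H_1$ is invariant under right translations by $D$. Composing with linear functionals and using Lemma~\ref{lem:liouville}, we see that it is invariant under right translations by $N$. Since $N$ is normal, $u$ is also invariant under left translations by $N$, and $u=0$ on $N$. This gives
\[
\pi_1g(np)=\pi_1g(n)+\pi_1g(p)\qquad\text{for }n\in N,\ p\in\G.
\]
For fixed $n$, the Lipschitz maps $p\mapsto g(np)$ and $p\mapsto g(n)g(p)$ thus agree at $0$ and have the same first layer component. Lemma~\ref{lem:lift}, applied along geodesics from $0$, shows that they coincide. So $g|_N$ is a continuous homomorphism, hence linear. For $U\in N\cap V_j$ and all $t>0$,
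\[
\sigma_i\,t^{1/i}|\pi_ig(U)|^{1/i}\le\|g(tU)\|\le\operatorname{Lip}(g)\,t^{1/j}d(U).
\]
Letting $t\to0$ and $t\to\infty$ gives $\pi_ig(U)=0$ for $i\ne j$. Hence $g|_N$ commutes with dilations and vanishes on $N\cap V_{>\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conclusions are trivial where $D(f,x)=\{0\}$, so by Lemma~\ref{lem:reduction} we may assume that $f$ is $L$-Lipschitz. Take $P$ from Lemma~\ref{lem:regular} and fix $x\in A\setminus P$. Write $D=D(f,x)$, $K=K(f,x)$ and $\ell=\der f(x,\cdot)$.

Let $\eta,\zeta\in D$. Taking $p=\eta$ in \eqref{eq:regular} gives $\eta\zeta\in D$ and $\ell(\eta\zeta)=\ell(\eta)\ell(\zeta)$. Taking $p=\zeta^{-1}$ gives $\zeta^{-1}\in D$. The identity $F_{x,t}(\delta_r\zeta)=\delta_rF_{x,rt}(\zeta)$ shows that $\delta_r\zeta\in D$ and $\ell(\delta_r\zeta)=\delta_r\ell(\zeta)$. By \eqref{eq:asylip} and completeness, $\ell$ is Lipschitz and $D$ is closed. This proves (1).

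To prove (2), we show that $F_{x,t}(\zeta)\to0$ for every $\zeta$ in $N(K)$ or in $N(D)\cap V_{>\nu}$. Suppose instead that $\|F_{x,t_i}(\zeta)\|\ge c>0$ for such a $\zeta$ and some $t_i\downarrow0$. Fix a free ultrafilter $\omega$ on $\N$. Let $\M^\omega$ be the Banach space of bounded sequences in $\M$ modulo those with $\lim_\omega|a_i|=0$. With the bracket and the projections acting termwise, it is a Banach homogeneous group with $\nu$ layers, and $\|(a_i)\|=\lim_\omega\|a_i\|$. It contains $\M$ as the constant sequences.

Define $g\colon\G\to\M^\omega$ by $g(p)=(F_{x,t_i}(p))_i$. Then $g(0)=0$, $g$ is $L$-Lipschitz by \eqref{eq:asylip}, and $g(ph)=g(p)\ell(h)$ for $h\in D$ by \eqref{eq:regular}. Proposition~\ref{pro:rigid} gives $g(\zeta)=0$, whereas $\|g(\zeta)\|\ge c$.
\end{proof}

\section{From admissible pairs to Lipschitz maps}\label{sec:converse}

The maps in Theorem~\ref{thm:converse} are obtained by changing a derivative slightly at each of a sequence of scales. We control the change near a net at that scale, so we need many points which are close to almost all of these nets.

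Given numbers $r_n>0$ and sets $Z_n$, call an index $n$ \emph{good for $x$} if $\dist(x,Z_n)<r_n$, and \emph{bad} otherwise. The next lemma is proved in Section~\ref{app:large}.

\begin{Lem}\label{lem:large}
Suppose $r_{n+1}\le r_n/10$, and let $Z_n\subset\G$ be closed sets with $\dist(y,Z_n)\le4r_n$ for all $y\in\G$. Let $\Omega$ be the set of points for which, for every $n$, at most $\sqrt{\log 3n}$ of the indices $1,\dots,n$ are bad. Then $\Omega$ is not $\sigma$-porous.
\end{Lem}

\subsection{Jets}

Fix $k\ge1$. Let $\cP_k$ be the space of polynomials $R$ on $\G$ with $R\circ\delta_r=r^kR$, and let $\cP_{<k}=\cP_0\oplus\dots\oplus\cP_{k-1}$. For a word $I$ of length $|I|$, let $X^I$ be the corresponding product of vector fields from an orthonormal basis of $V_1$. If $\Phi$ is smooth and $x\in\G$, there is a unique $Q\in\cP_{<k}\oplus\cP_k$ with $X^IQ(0)=X^I\Phi(x)$ for $|I|\le k$, see \cite[Chapter 1]{FS}. We denote its two components by $\T\Phi(x)\in\cP_{<k}$ and $\nabla^k\Phi(x)\in\cP_k$. We use the norms for which
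\[
|\T\Phi(x)|=\max_{|I|<k}|X^I\Phi(x)|,\qquad|\nabla^k\Phi(x)|=\max_{|I|=k}|X^I\Phi(x)|.
\]
For $Q\in\cP_{<k}$ we have $\T Q(y)=Q(y\,\cdot)$. For $R\in\cP_k$ we have $\nabla^kR(y)=R$ and $\T R(y)=R(y\,\cdot)-R$. Repeated integration along geodesics from $0$ gives
\begin{equation}\label{eq:taylor}
|\T\Phi(y)|\le C_b\sup_{d(z)\le b}|\nabla^k\Phi(z)|\qquad\text{if }\T\Phi(0)=0\text{ and }d(y)\le b.
\end{equation}

The \emph{jet group} $\J_k=\G\times\cP_{<k}$ (compare \cite{NW}) has product and dilations
\[
(y,Q)(y',Q')=(yy',Q(y'\,\cdot)+Q'),\qquad\delta_r(y,Q)=(\delta_ry,r^kQ\circ\delta_{1/r}).
\]
The dilations are automorphisms, and $\cP_j$ has weight $k-j$. So in exponential coordinates $\J_k$ is a finite dimensional homogeneous group with $\max\{k,s\}$ layers. Set
\[
J_\Phi(x)=(x,\T\Phi(x)),\qquad\Phi_{x,t}(z)=t^{-k}\big(\Phi(x\delta_tz)-\T\Phi(x)(\delta_tz)\big).
\]
Then $\T\Phi_{x,t}(0)=0$ and $\nabla^k\Phi_{x,t}(z)=\nabla^k\Phi(x\delta_tz)$, and the group law gives
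\begin{equation}\label{eq:jet}
\delta_{1/t}\big(J_\Phi(x)^{-1}J_\Phi(x\delta_ty)\big)=\big(y,\T\Phi_{x,t}(y)\big).
\end{equation}
Taking $d(y)=1$ and using \eqref{eq:taylor}, we see that a bound on $|\nabla^k\Phi|$ gives a bound on the Lipschitz constant of $J_\Phi$.

\subsection{The construction}

\begin{Pro}\label{pro:construct}
Suppose $r_{n+1}\le2^{-n}r_n$, and let $Z_n$ be a maximal $4r_n$-separated subset of $\G$. Let $\Omega'$ be the set of points for which, for every $n$, at most $\sqrt{\log6n}$ of the indices $1,\dots,n$ are bad.
\begin{enumerate}
\item For every $k\geq 1$ and $R\in\cP_k$ there is a Lipschitz map $J\colon\G\to\J_k$ such that, for all $x\in\Omega'$,
\[
D(J,x)=\{\zeta:R(\zeta\,\cdot)=R\},\qquad\der J(x,\zeta)=(\zeta,0)\ \text{ for }\zeta\in D(J,x).
\]
\item There is a Lipschitz $\ph\colon\G\to\R$ with $D(\ph,x)=\{0\}$ for all $x\in\Omega'$.
\end{enumerate}
\end{Pro}

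\begin{proof}
Fix a smooth $\chi$ with compact support in $B(0,2)$ and $\chi=1$ on $B(0,1)$. Both parts use the same recursion, with the following data.
\begin{itemize}
\item For (1), normalize so that $|R|\le1$ and let $\kappa_n=0$ for all $n$. Choose $a_n\in\{0,1\}$ whose averages $\bar a_n=(a_1+\dots+a_n)/n$ do not converge.
\item For (2), let $k=1$, $R=0$ and $a_n=0$. Fix $\kappa>0$ with $\kappa|\nabla^1\chi|\le1$. Let $\kappa_n=\kappa$ if $n$ is a power of $2$, and $\kappa_n=0$ otherwise.
\end{itemize}
Let $b_n=1$ if $\kappa_n\ne0$ and $b_n=0$ otherwise, so that $\sum_{i\le n}ib_i\le2n$. Constants $C,C_1$ depend only on $\G$, $k$ and $\chi$.

\emph{Step 1: the recursion.} Let $n_0$ be large, to be fixed in Step 2, and let $\ph_{n_0}=0$. Given a smooth $\ph_{n-1}$, write $v_{n-1}=\nabla^k\ph_{n-1}$ and call $z\in Z_n$ \emph{active} if $|v_{n-1}(z)|\le5$. Put $Q_{n,z}=a_nR-v_{n-1}(z)\in\cP_k$ and $\ph_n=\ph_{n-1}+\psi_n$, where
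\[
\psi_n(y)=r_n^k\sum_{z\text{ active}}\Big(\chi\cdot\Big(\frac{Q_{n,z}}n+\kappa_n\Big)\Big)\big(\delta_{1/r_n}(z^{-1}y)\big).
\]
The terms are supported in the disjoint balls $B(z,2r_n)$, and $|Q_{n,z}|\le6$ for active $z$. Hence
\begin{equation}\label{eq:psi}
|X^I\psi_n|\le Cr_n^{k-|I|}\quad\text{for }|I|\le k+1,\qquad|\nabla^k\psi_n|\le C/n+b_n.
\end{equation}
It follows that $v_{n-1}$ is $C/r_{n-1}$-Lipschitz, so that
\begin{equation}\label{eq:osc}
|v_{n-1}(y)-v_{n-1}(y')|\le C2^{-n}d(y,y')/r_n.
\end{equation}
If $y\in B(z,2r_n)$ with $z$ active, then $|v_n(y)|\le C$ by \eqref{eq:psi} and \eqref{eq:osc}. At all other points $v_n(y)=v_{n-1}(y)$. Thus $|v_n|\le C$ everywhere, for all $n$.

Let $\ph=\lim_n\ph_n$. By \eqref{eq:psi}, $\T\ph_n$ converges uniformly, and we call the limit $\T\ph$. The map $J=J_\ph$ is a pointwise limit of uniformly Lipschitz maps, so it is Lipschitz, and \eqref{eq:jet} passes to the limit. When $k=1$ the function $\ph$ itself is Lipschitz.

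\emph{Step 2: behavior on $\Omega'$.} Fix $x\in\Omega'$. We claim that, for $n\ge n_0$,
\begin{equation}\label{eq:mean}
\Big|nv_n(x)-\sum_{n_0<i\le n}a_iR\Big|\le C_1\sqrt{\log6n}+\sum_{i\le n}ib_i,
\end{equation}
and that for every good $n>n_0$ the point $z\in Z_n\cap B(x,r_n)$ is active.

The expression inside the norm in \eqref{eq:mean} is $\sum_{n_0<i\le n}e_i$, where
\[
e_i=v_{i-1}(x)+i\,\nabla^k\psi_i(x)-a_iR.
\]
We always have $|e_i|\le C+ib_i$. If $i$ is good and the corresponding point $z$ is active, then $i\,\nabla^k\psi_i(x)=Q_{i,z}$. In that case $e_i=v_{i-1}(x)-v_{i-1}(z)$, so $|e_i|\le C2^{-i}$. Consequently \eqref{eq:mean} holds for $n$, with $C_1$ independent of $n_0$, provided the points corresponding to all good indices in $(n_0,n]$ are active.

Now fix $n_0$ so that $C_1\sqrt{\log6n}\le n$ and $C2^{-n}\le1$ for $n\ge n_0$, with $C$ as in \eqref{eq:osc}. If \eqref{eq:mean} holds for $n-1$, then $|v_{n-1}(x)|\le1+1+2=4$. If moreover $n$ is good, \eqref{eq:osc} gives $|v_{n-1}(z)|\le5$, so $z$ is active. The claim follows by induction.

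\emph{Step 3: proof of (1).} Here $b_n=0$, so \eqref{eq:mean} gives $v_{n-1}(x)-\bar a_nR\to0$. For small $t$ define $n=n(t)$ by $r_{n+1}\le t<r_n$. By \eqref{eq:psi} and \eqref{eq:osc}, as $t\downarrow0$,
\[
\nabla^k(\ph_{n+1})_{x,t}(y)=v_{n+1}(x\delta_ty)=\bar a_nR+o(1),
\]
locally uniformly in $y$. Applying \eqref{eq:taylor} to $(\ph_{n+1})_{x,t}-\bar a_nR$ gives
\[
\T(\ph_{n+1})_{x,t}(\zeta)=\bar a_n\T R(\zeta)+o(1).
\]
The remainder $\ph-\ph_{n+1}$ contributes $o(1)$ to $\T\ph_{x,t}(\zeta)$, because for $|I|<k$
\[
t^{|I|-k}\sum_{i\ge n+2}\sup|X^I\psi_i|\le C(r_{n+2}/r_{n+1})^{k-|I|}\to0.
\]
By \eqref{eq:jet} we conclude that
\[
\delta_{1/t}\big(J(x)^{-1}J(x\delta_t\zeta)\big)=\big(\zeta,\ \bar a_{n(t)}(R(\zeta\,\cdot)-R)+o(1)\big).
\]
Since $n(t)$ takes all large values, this converges if and only if $R(\zeta\,\cdot)=R$, and then the limit is $(\zeta,0)$.

\emph{Step 4: proof of (2).} There are at least $\log_2n$ powers of $2$ up to $n$, so infinitely many powers of $2$ are good for $x$. For such $n>n_0$ write $x=z_n\delta_{r_n}q_n$, with $z_n\in Z_n$ active and $d(q_n)<1$. Along a subsequence, $q_n\to q$ and $v_{n-1}(x)\to v\in\cP_1$. We split $\ph$ into $\ph_{n-1}$, $\psi_n$ and a remainder of size $O(r_{n+1})$. Using \eqref{eq:osc} for the first term, we obtain
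\[
\frac{\ph(x\delta_{r_n}y)-\ph(x)}{r_n}\to v(y)+\kappa\big(\chi(qy)-1\big)\qquad\text{whenever }qy\in B(0,2).
\]
Suppose $\der\ph(x,\zeta)$ exists for some $\zeta\ne0$. Let $\tau_0\in(0,\infty)$ be the first time at which $q\delta_\tau\zeta$ leaves $B(0,2)$. Taking $y=\delta_\tau\zeta$ shows that $\chi(q\delta_\tau\zeta)-1=c\tau$ on $(0,\tau_0)$ for some constant $c$. But the left side equals $-1$ on an interval ending at $\tau_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $\G_1=\G/N(D)$ and $\G_2=\G/(K+V_{>\nu})$, with projections $\Pi_1,\Pi_2$. The group $\G_2$ has step at most $\nu$. If a quotient is trivial, the maps on it below are constant.

Let $r_n=10^{-n^2}$. Choose a maximal $4r_n$-separated set in $\G_1$ if $n$ is odd, and in $\G_2$ if $n$ is even. Let $Z_n$ be its preimage in $\G$. Since the projections map balls onto balls, Lemma~\ref{lem:large} applies and gives a set $\Omega$ which is not $\sigma$-porous. We use Proposition~\ref{pro:construct} in $\G_1$ with the odd scales and in $\G_2$ with the even scales. The corresponding sets $\Omega'$ contain $\Pi_1(\Omega)$ and $\Pi_2(\Omega)$ respectively.

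Let $\bar D=\Pi_2(D)$ and let $W$ be a graded linear complement of $\bar D$ in $\G_2$. Solving layer by layer, each $y\in\G_2$ is uniquely a product $hw$ with $h\in\bar D$ and $w\in W$. The map $y\mapsto w$ is polynomial and commutes with dilations. Its coordinates $R_1,\dots,R_m$ in a graded basis of $W$ are therefore homogeneous polynomials of degrees $k_i\le\nu$. They are invariant under left translations by $\bar D$, and their common zero set is $\bar D$. Hence
\[
\bar D=\{\zeta\in\G_2:R_i(\zeta\,\cdot)=R_i\text{ for all }i\}.
\]
Let $J_i$ be the map on $\G_2$ which Proposition~\ref{pro:construct}(1) associates with $R_i$. Let $\ph$ be the function on $\G_1$ given by Proposition~\ref{pro:construct}(2). Then
\[
f=(\ph\circ\Pi_1,\ \Pi_2,\ J_1\circ\Pi_2,\dots,J_m\circ\Pi_2)
\]
is a Lipschitz map into a finite dimensional homogeneous group with $\nu$ layers. For $x\in\Omega$, admissibility gives
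\begin{align*}
D(f,x)&=N(D)\cap(D+V_{>\nu})=D+(N(D)\cap V_{>\nu})=D,\\
K(f,x)&=D\cap(K+V_{>\nu})=K+(D\cap V_{>\nu})=K.
\end{align*}
After a left translation, $f(0)=0$. Every Lipschitz curve from $0$ in the first layer of the target has a horizontal lift in the stratified subgroup generated by that layer. By Lemma~\ref{lem:lift}, $f$ takes values in this subgroup, which we take as $\M$.

For the last assertion, use $\Omega$ and $\ph$ as constructed for the pair $(D,D)$. Write $\ell=\lambda\pi_1|_D$ with $\lambda$ linear on $V_1$, and let $e$ be a nonzero vector of the target. Then $f=\lambda\pi_1+(\ph\circ\Pi_1)e$ has the required properties on $\Omega$.
\end{proof}

\section{Differentiability with respect to measures}\label{sec:measure}

Let $\mu$ be a Radon measure on $\G$. A \emph{fragment} is a bi-Lipschitz map $\gamma$ from a compact subset of $\R$ to $\G$, and its \emph{velocity} is $(\pi_1\gamma)'$. An \emph{Alberti representation} of a measure expresses it as $\int\mu_\gamma\,d\mathbb P(\gamma)$, where $\mathbb P$ is a probability measure on fragments and $\mu_\gamma$ is absolutely continuous with respect to $\mathcal H^1$ on the image of $\gamma$. A \emph{cone} is a set $\{v\in V_1:\langle v,e\rangle\ge(1-\theta)|v|\}$ with $|e|=1$ and $0<\theta<1$.

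The decomposability bundle $V(\mu,x)$ of \cite[Section 3]{DMMPR} is the subgroup generated by a subspace $W(x)\subset V_1$, which is a Borel function of $x$. We use three known facts.
\begin{enumerate}
\item[(a)] In every Alberti representation of a restriction of $\mu$, for $\mathbb P$-almost every $\gamma$, the velocity of $\gamma$ lies in $W(x)$ at $\mu_\gamma$-almost every point $x$. This is the defining property of the bundle.
\item[(b)] Every Lipschitz $f\colon\G\to\R$ is differentiable along $V(\mu,x)$ at $\mu$-almost every $x$ \cite[Theorem 6.5]{DMMPR}.
\item[(c)] Given a Radon measure and a cone $C$, the space splits into two Borel sets. On the first, the measure has an Alberti representation by fragments with velocity in $C\setminus\{0\}$ almost everywhere. The second meets every such fragment in an $\mathcal H^1$-null set \cite[Corollary 5.8]{Bate}.
\end{enumerate}

\begin{Lem}\label{lem:tangent}
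There is a Borel set $G_0$ of full $\mu$-measure such that every Lipschitz curve $\gamma$ satisfies $(\pi_1\gamma)'(t)\in W(\gamma(t))$ for almost every $t\in\gamma^{-1}(G_0)$.
\end{Lem}

\begin{proof}
Consider the cones $C$ with $\theta$ rational and $e$ in a countable dense subset of the sphere. Apply (c) to the restriction of $\mu$ to $E_C=\{x:W(x)\cap C=\{0\}\}$. By (a), the first of the two sets meets $E_C$ in a $\mu$-null set. Let $G_0$ be the complement of the union of these null sets.

If the conclusion fails for $\gamma$, then for one of the cones we have $\gamma(t)\in E_C\cap G_0$ and $(\pi_1\gamma)'(t)\in C\setminus\{0\}$ on a set of positive measure. On some compact subset of positive measure $\gamma$ is bi-Lipschitz. This fragment contradicts (c).
\end{proof}

The next lemma plays the role of the width functions of \cite{AM,Bate}. It is proved in Section~\ref{app:flat}. We write $|\gamma'|=|(\pi_1\gamma)'|$ for the metric speed.

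\begin{Lem}\label{lem:flat}
Let $E\subset\G$ be compact, let $0<\ep<1$ and let $\theta\colon\G\to[0,r]$ be $1$-Lipschitz. Suppose that every Lipschitz curve satisfies $|(\theta\circ\gamma)'|\le\ep|\gamma'|$ almost everywhere on $\gamma^{-1}(E)$. Then $\theta$ is a locally uniform limit of smooth $1$-Lipschitz functions $\tilde\theta\colon\G\to[0,r]$, each satisfying $|\nabla_H\tilde\theta|\le2\ep$ on a neighborhood of $E$.
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Part (1) follows from (b) and Theorem~\ref{thm:main}, since almost everywhere $D(f,x)$ is a normal homogeneous subgroup containing $V(\mu,x)$.

For (2), write $N_x=N(\mu,x)$. We first show that every Borel set of positive measure contains a compact set $E'$ of positive measure on which $D(f,x)\subset N_x$ for some Lipschitz $f$. By Lusin's theorem the given set contains a compact $E\subset G_0$ of positive measure on which the subspaces $W(x)$ and $N_x$ vary continuously. By first discarding a countable dense family of $\mu$-null coordinate hyperplanes, we may take $E$ totally disconnected.

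\emph{Step 1: construction.} We construct bounded open sets $U_1\supset U_2\supset\dots\supset E$, numbers $r_n\le2^{-n}r_{n-1}$ with $r_0=1$, and smooth functions $h_n$ compactly supported in $U_n$, such that
\begin{equation}\label{eq:hn}
0\le h_n\le r_n,\qquad|\nabla_Hh_n|\le2,\qquad|\nabla_Hh_n|\le2^{1-n}\ \text{ on }U_{n+1}.
\end{equation}
Given $U_n$, split $E$ into finitely many disjoint compact sets $E_i$ of diameter less than $1/n$, with points $x_i\in E_i$ such that
\begin{equation}\label{eq:close}
\dist(v,W(x_i))\le2^{-n}|v|\qquad\text{for }x\in E_i,\ v\in W(x),
\end{equation}
where the distance is the Euclidean one in $V_1$. Choose smooth $\eta_i\colon\G\to[0,1]$, equal to $1$ near $E_i$, with disjoint compact supports in $U_n$. Take $r_n$ so small that $r_n|\nabla_H\eta_i|\le1$, that $\eta_i=1$ on the $nr_n$-neighborhood of $E_i$, and that $\nabla_H(h_1+\dots+h_{n-1})$ oscillates by at most $1/n$ on balls of radius $nr_n$.

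Let $\Pi_i\colon\G\to\G/N_{x_i}$ be the projection. All these quotients are doubling, with a constant depending only on $\G$. So a maximal $r_n/2$-separated subset of $\G/N_{x_i}$ splits into at most $C_0=C_0(\G)$ sets which are $4r_n$-separated. For one of them, $\Gamma_i$, the set
\[
\{x\in E_i:\dist(\Pi_ix,\Gamma_i)\le r_n/2\}
\]
has measure at least $\mu(E_i)/C_0$. Let $B_n$ be the union of these sets over $i$.

Put $\theta_i=\min\{\dist(\Pi_i(\cdot),\Gamma_i),r_n\}$. For a Lipschitz curve $\gamma$, the speed of $\Pi_i\gamma$ is the distance of $(\pi_1\gamma)'$ from $W(x_i)$. By Lemma~\ref{lem:tangent} and \eqref{eq:close}, Lemma~\ref{lem:flat} therefore applies to $\theta_i$ and $E_i$ with $\ep=2^{-n}$. Take $\tilde\theta_i$ from that lemma with $|\tilde\theta_i-\theta_i|\le r_n/n$ on $U_n$, and set $h_n=\sum_i\eta_i\tilde\theta_i$. Then \eqref{eq:hn} holds for a suitable $U_{n+1}$.

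By \eqref{eq:hn}, the partial sums of $f=\sum_nh_n$ have horizontal gradient at most $4$. So $f$ is Lipschitz. Since $\mu(B_n)\ge\mu(E)/C_0$, there is a compact $E'\subset\limsup_nB_n$ of positive measure.

\emph{Step 2: nondifferentiability.} Let $x\in E'$ and suppose $\zeta\in D(f,x)\setminus N_x$. Consider only those $n$ with $x\in B_n$, and let $i=i(n)$ be the index with $x\in E_i$ at stage $n$. Put
\[
u_n(\tau)=\frac{\theta_i(x\delta_{r_n\tau}\zeta)-\theta_i(x)}{r_n},\qquad c_n=\der f(x,\zeta)-\der(h_1+\dots+h_{n-1})(x,\zeta).
\]
The choice of $r_n$ and $\tilde\theta_i$, together with $\sum_{j>n}h_j=o(r_n)$, gives $u_n(\tau)=c_n\tau+o(1)$ uniformly for bounded $\tau>0$. Since $|u_n|\le1$ on $(0,\infty)$, we must have $c_n\to0$. Hence $u_n\to0$ uniformly on bounded sets.

On the other hand $N_{x_i}\to N_x$, so $\tau_n=2/\dist(\zeta,N_{x_i})$ is bounded for large $n$. The point $\Pi_i(x\delta_{r_n\tau_n}\zeta)$ is at distance $2r_n$ from $\Pi_ix$, which is within $r_n/2$ of $\Gamma_i$. As $\Gamma_i$ is $4r_n$-separated, the former point is at distance at least $3r_n/2$ from $\Gamma_i$. Thus $u_n(\tau_n)\ge1/2$, a contradiction.

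\emph{Step 3: exhaustion.} We may make $f$ smooth outside $E'$ without changing its directional derivatives on $E'$. Indeed, take a locally finite smooth partition of unity $(\xi_j)$ on $\G\setminus E'$ with compact supports. Take mollifications $g_j$ of $f$ with
\[
|g_j-f|\le2^{-j}\min\big\{\dist(\cdot,E')^2,\ (1+\sup|\nabla_H\xi_j|)^{-1}\big\}\quad\text{on the support of }\xi_j.
\]
Replacing $f$ by $\sum_j\xi_jg_j$ outside $E'$ gives a Lipschitz function which differs from $f$ by at most $\dist(\cdot,E')^2$.

By exhaustion we obtain disjoint compact sets $E'_j$ covering $\mu$-almost all of $\G$, and corresponding functions $f_j$, smooth outside $E'_j$. Normalize them to be $1$-Lipschitz with $f_j(0)=0$, and let $f=\sum_j2^{-j}f_j$. At $x\in E'_j$ the sum of the terms other than the $j$-th has all directional derivatives, by dominated convergence. Hence $D(f,x)=D(f_j,x)\subset N_x$.
\end{proof}

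\begin{Exa}\label{ex}
Let $\G=\R^3$ be the first Heisenberg group, with $[X_1,X_2]=X_3$. Let $\lambda$ be a singular doubling measure on $\R$ \cite{BA} and let $\mu=\lambda\otimes\mathcal L^2$. Left translations permute the planes $\{x_1=c\}$ and preserve area on them. Therefore
\[
\mu\big(x\,\delta_r([-1,1]^3)\big)=4r^3\lambda([x_1-r,x_1+r]),
\]
and $\mu$ is doubling. The integral curves of $X_2$ foliate each of these planes by parallel lines. By Fubini's theorem, every Lipschitz $f\colon\G\to\R$ has $X_2\in D(f,x)$ for $\mu$-almost every $x$. By Theorem~\ref{thm:main}, $f$ is then differentiable along $\operatorname{span}\{X_2,X_3\}$ at $\mu$-almost every point.

However, there is a Lipschitz function of $x_1$ alone which is $\mu$-almost nowhere differentiable \cite{Zah}. By (b), $W(x)\ne V_1$ almost everywhere, so $V(\mu,x)$ is contained in a horizontal line. Thus $X_3\notin V(\mu,x)$, although every Lipschitz function is differentiable in direction $X_3$ almost everywhere.
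\end{Exa}

\begin{Rem}\label{rem:line}
In the same group, let $\mu$ be length measure on the line $S=\R X_2$. Let $f(y)=\omega(\dist(y,S))$, where $\omega(r)=r\sin\log r$ and $\omega(0)=0$. For $x\in S$ we have $f(x\delta_t\zeta)=\omega(t\dist(\zeta,S))$, so $D(f,x)=S$. Since $N(\mu,x)$ contains $X_3$, the conclusion of Theorem~\ref{thm:measure}(1) fails for this measure. This also shows that normality in Theorem~\ref{thm:main} can fail on a nonempty porous set.
\end{Rem}

\section{Appendix}\label{appendix}

\subsection{Proof of Lemma~\ref{lem:reduction}}\label{app:reduction}

The first part of the argument is a group version of \cite[Proposition 3.1]{Zaj15}. For $\eta\in\G$ and $m\in\N$, let $E(\eta,m)$ be the set of $a\in A$ such that
\[
\rho(f(a),f(y))\le mt\qquad\text{whenever }0<t<1/m\text{ and }y\in A\cap B(a\delta_t\eta,t/m).
\]
For $j\in\N$, let $A_j$ be the set of $a\in A$ with $\rho(f(a),f(y))\le j\,d(a,y)$ for all $y\in A\cap B(a,1/j)$. Split each $A_j$ into countably many sets $S$ of diameter less than $1/j$. Then $f$ is Lipschitz on each $S$. Consider the countable family formed by these sets and by the sets $E(\eta,m)$ with $\eta$ in a fixed countable dense subset of $\G$. Let $P_0$ be the set of points which belong to some member of the family that is not thick there. It is $\sigma$-porous.

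Let $x\in A\setminus P_0$ and $0\ne\zeta\in D(f,x)$. Then $x\in E(\zeta,m)$ for some $m$. Otherwise there are $t_m\to0$ and $y_m\in A\cap B(x\delta_{t_m}\zeta,t_m/m)$ with $\rho(f(x),f(y_m))>mt_m$. Inserting a subsequence of the points $x^{-1}y_m$ into an approximating family would contradict Definition~\ref{def:der}. Also $E(\zeta,m)\subset E(\eta,2m)$ when $d(\eta,\zeta)<1/(2m)$. So, after renaming $m$, the point $x$ lies in a set $E=E(\eta,m)$ which is thick at $x$.

We show that $x\in A_j$ for some $j$. Fix $b\ge1$ such that $d(q\eta,\eta)<1/(2m)$ whenever $d(q)\le(2+d(\eta))/b$. Let $y\in A$, with $r=d(x,y)>0$ small. By thickness there is a point $x'=y\delta_r(\eta^{-1}q')\in E$ with $d(q')\to0$ as $r\to0$. Then $x'\delta_r\eta=y\delta_r(\eta^{-1}q'\eta)$ is at distance $o(r)$ from $y$. Hence $\rho(f(x'),f(y))\le mr$.

Moreover $d(x,x')\le(2+d(\eta))r$, so with $t=br$ we have $d(x'\delta_t\eta,x\delta_t\eta)<t/(2m)$. By thickness again there is $z\in A\cap B(x\delta_t\eta,t/(2m))$. Since $x,x'\in E$, both $f(x)$ and $f(x')$ lie within $mt$ of $f(z)$. Altogether $\rho(f(x),f(y))\le(2b+1)mr$ for small $r$, as required.

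Thus $x$ lies in one of the sets $S\subset A_j$, and $S$ is thick at $x$. Every direction can then be approximated in $S$ at $x$. If $\xi^t$ approximates a direction in $S$ and $\tilde\xi^t$ approximates the same direction in $A$, then for small $t$
\[
\rho\big(f(x\xi^t),f(x\tilde\xi^t)\big)\le j\,d(\xi^t,\tilde\xi^t)=o(t).
\]
So $f$ and $f|_S$ have the same directional derivatives at $x$. \qed

\subsection{Proof of Lemma~\ref{lem:large}}\label{app:large}

We use a Baire category argument in the spirit of Foran's lemma, see \cite{Zaj05}. Let $c_n=(\log3n)^{-1/2}$ and
\[
\beta_n(x)=\min\big\{1,\ (2\dist(x,Z_n)/r_n-1)^+\big\}.
\]
The function $\beta_n$ is $2/r_n$-Lipschitz. It vanishes within $r_n/2$ of $Z_n$, and equals $1$ where $n$ is bad. The set $Y=\{x:\sum_nc_n\beta_n(x)<\infty\}$ is complete for the distance
\[
d^*(x,y)=d(x,y)+\sum_nc_n|\beta_n(x)-\beta_n(y)|,
\]
since it is isometric to a closed subset of $\G\times\ell^1$. Its open subset $Y_0=\{\sum_nc_n\beta_n<1\}$ is contained in $\Omega$, because $c_n$ decreases.

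Given $y\in\G$ and $m\in\N$, choose $z_m\in Z_m$ within $4r_m$ of $y$, and successively $z_{n+1}\in Z_{n+1}$ within $4r_{n+1}$ of $z_n$. The limit $y^{(m)}$ is within $4r_n/9$ of $z_n$ for $n\ge m$. Hence
\[
d(y,y^{(m)})\le5r_m,\qquad\beta_n(y^{(m)})=0\quad\text{for }n\ge m.
\]
Taking $m=1$ shows that $Y_0\ne\emptyset$. By Baire's theorem it suffices to prove that $E\cap Y$ is nowhere dense in $(Y,d^*)$ for every porous set $E$.

Let $x\in E\cap Y$, and take $y_i$ with $0<t_i=d(x,y_i)\to0$ and $B(y_i,\Lambda t_i)\cap E=\emptyset$. Let $m_i$ be the least index with $5r_{m_i}<\Lambda t_i$, and let $x_i=y_i^{(m_i)}\in Y$. Then $m_i\to\infty$. Since $x_i\in B(y_i,\Lambda t_i)$, the point $x_i$ lies outside the $d^*$-closure of $E\cap Y$. For large $i$ we have $d(x,x_i)\le2t_i\le10r_{m_i-1}/\Lambda$, and therefore
\[
d^*(x,x_i)\le2t_i+\frac{20}{\Lambda}\sum_{n<m_i}c_n10^{\,n+1-m_i}+\sum_{n\ge m_i}c_n\beta_n(x).
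\]
This tends to $0$, since $c_n\to0$ and $x\in Y$. Thus no point of $E\cap Y$ is interior to the closure of $E\cap Y$, so $E\cap Y$ is nowhere dense. \qed

\subsection{Proof of Lemma~\ref{lem:flat}}\label{app:flat}

Let $w_j=\min\{1,\ep+j\dist(\cdot,E)\}$ and
\[
\theta_j(x)=\inf\Big\{\theta(\gamma(0))+\int_\gamma w_j\,ds:\ \gamma\colon[0,1]\to\G\text{ Lipschitz},\ \gamma(1)=x\Big\}.
\]
Then $0\le\theta_j\le\theta_{j+1}\le\theta$. Concatenating with geodesics shows that $\theta_j$ is $1$-Lipschitz, and locally $2\ep$-Lipschitz on $\{\dist(\cdot,E)<\ep/j\}$.

Fix $x$, and choose curves $\gamma_j$ of constant speed which attain the infimum up to $1/j$. Their lengths are at most $(r+1)/\ep$, so a subsequence converges uniformly to a Lipschitz curve $\gamma$ ending at $x$. For each $i$, lower semicontinuity of weighted length gives
\[
\lim_j\theta_j(x)\ge\theta(\gamma(0))+\int_\gamma w_i\,ds.
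\]
As $i\to\infty$, the weight $w_i$ increases to the function equal to $\ep$ on $E$ and to $1$ elsewhere. By the hypothesis on $\theta$, the limit of the right side is at least $\theta(x)$. So $\theta_j\to\theta$ pointwise, and hence locally uniformly. Sufficiently fine mollifications of the functions $\theta_j$ have the required properties. \qed

\begin{thebibliography}{99}
\bibitem{AM} Alberti, G., Marchese, A.: \emph{On the differentiability of Lipschitz functions with respect to measures in the Euclidean space}, Geom. Funct. Anal. 26 (2016), 1--66.
\bibitem{AKL} Ambrosio, L., Kleiner, B., Le Donne, E.: \emph{Rectifiability of sets of finite perimeter in Carnot groups: existence of a tangent hyperplane}, J. Geom. Anal. 19 (2009), 509--540.
\bibitem{Bate} Bate, D.: \emph{Structure of measures in Lipschitz differentiability spaces}, J. Amer. Math. Soc. 28 (2015), 421--482.
\bibitem{BA} Beurling, A., Ahlfors, L.: \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. 96 (1956), 125--142.
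\bibitem{DMMPR} De Philippis, G., Marchese, A., Merlo, A., Pinamonti, A., Rindler, F.: \emph{On the converse of Pansu's theorem}, arXiv:2211.06081.
\bibitem{FS} Folland, G.B., Stein, E.M.: \emph{Hardy spaces on homogeneous groups}, Princeton University Press (1982).
\bibitem{Hei} Heinonen, J.: \emph{Lectures on analysis on metric spaces}, Springer, New York (2001).
\bibitem{LLM} Le Donne, E., Li, S., Moisala, T.: \emph{G\^ateaux differentiability on infinite-dimensional Carnot groups}, arXiv:1812.07375.
\bibitem{LP} Lindenstrauss, J., Preiss, D.: \emph{On Fr\'echet differentiability of Lipschitz maps between Banach spaces}, Ann. of Math. 157 (2003), 257--288.
\bibitem{MPS} Magnani, V., Pinamonti, A., Speight, G.: \emph{Porosity and differentiability of Lipschitz maps from stratified groups to Banach homogeneous groups}, arXiv:1706.01782.
\bibitem{MR} Magnani, V., Rajala, T.: \emph{Radon--Nikodym property and area formula for Banach homogeneous group targets}, Int. Math. Res. Not. IMRN (2014), no. 23, 6399--6430.
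\bibitem{NW} Nicolussi Golo, S., Warhurst, B.: \emph{Jet spaces on Carnot groups}, arXiv:2201.04534.
\bibitem{Pan} Pansu, P.: \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129 (1989), 1--60.
\bibitem{PS} Pinamonti, A., Speight, G.: \emph{Porosity, differentiability and Pansu's theorem}, J. Geom. Anal. 27 (2017), 2055--2080.
\bibitem{PZ} Preiss, D., Zaj\'\i\v{c}ek, L.: \emph{Directional derivatives of Lipschitz functions}, Israel J. Math. 125 (2001), 1--27.
\bibitem{Zah} Zahorski, Z.: \emph{Sur l'ensemble des points de non-d\'erivabilit\'e d'une fonction continue}, Bull. Soc. Math. France 74 (1946), 147--178.
\bibitem{Zaj05} Zaj\'\i\v{c}ek, L.: \emph{On $\sigma$-porous sets in abstract spaces}, Abstr. Appl. Anal. (2005), no. 5, 509--534.
\bibitem{Zaj14} Zaj\'\i\v{c}ek, L.: \emph{G\^ateaux and Hadamard differentiability via directional differentiability}, J. Convex Anal. 21 (2014), 703--713.
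\bibitem{Zaj15} Zaj\'\i\v{c}ek, L.: \emph{Hadamard differentiability via G\^ateaux differentiability}, arXiv:1210.4715.
\end{thebibliography}

\end{document}
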